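\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\res}{res}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Gfq}{G(\Fq)}
\newcommand{\Tfq}{T(\Fq)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\wtalpha}{\widetilde{\alpha}}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Restriction in Second Cohomology]{Restriction in Second Cohomology for Finite Groups of Lie Type: A Short Proof}
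\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20G10, 20C33; Secondary 20G05, 20J06.}

\begin{document}

\begin{abstract}
Let $\Gfq$ be the finite Chevalley group attached to a simple, simply-connected algebraic group $G$ in characteristic $p$. The University of Georgia VIGRE Algebra Group gave a criterion for restriction $\opH^2(G,L(\lambda)) \rightarrow \opH^2(\Gfq,L(\lambda))$ to be bijective, and verified it for $p \geq 5$, with listed exceptions, when $\lambda$ lies below a fundamental weight. We give a short proof of both results. The criterion is proved in every degree and without its semisimplicity hypothesis. The application then requires no knowledge of the module structure of Frobenius kernel cohomology, and one inequality takes the place of the weight-by-weight and computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

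Fix an algebraically closed field $k$ of characteristic $p>0$, a power $q=p^r$ with $r \geq 1$, and a simple, simply-connected algebraic group $G$ over $k$ that is defined and split over $\Fp$. For each rational $G$-module $M$ there are restriction maps
\[
\res^m : \opH^m(G,M) \rightarrow \opH^m(\Gfq,M).
\]
When $M$ is finite-dimensional, a theorem of Cline, Parshall, Scott, and van der Kallen \cite{CPSK} says that $\res^m$ becomes bijective once $M$ has been twisted sufficiently often by the Frobenius morphism and $q$ has been taken sufficiently large. For simple modules $M = L(\lambda)$ with small highest weight, the University of Georgia VIGRE Algebra Group showed that in low degrees one can usually do without the twist and allow $q$ to be small. They treated $m=1$ in \cite{UGA1} and $m=2$ in \cite{UGA2}.

The argument of \cite{UGA2} rests on a criterion, one of whose hypotheses is that $\opH^1(U_r,L(\lambda))$ be semisimple for a Borel subgroup $B$. Here $U_r$ is the $r$-th Frobenius kernel of the unipotent radical $U$ of $B$. To verify this hypothesis, the authors determine the socle of that module from Andersen's results on $B$-extensions \cite{And}, and then rule out a second socle layer using tables from \cite{UGA1}. The hypothesis in degree two is verified using the calculation of $\opH^2(\Lie(U),k)$ in \cite{BNP07}, an inspection of the weights in the classical types, and a computer search in the exceptional types.

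The purpose of this paper is to prove the same comparison theorems with none of these ingredients. There are two changes. First, we compute the obstructions to restriction over $B$ rather than over $G$. Over $B$ their vanishing can be checked on one-dimensional composition factors, so that only the weights of $\opH^\bullet(U_r,M)$ matter. Second, we make no attempt to find these weights. A crude list of candidates is enough. One family of candidates is harmless for every restricted $\lambda$ that is not a root, and the others are controlled by the coefficient of a single simple root.

The framework is taken from earlier work. The filtration of $\ind_{\Gfq}^G k$ is due to Bendel, Nakano, and Pillen \cite{BNP12}. The long exact sequence, the use of a lower bound on weights to bring in Kempf's vanishing theorem, and the separate treatment of the weights $q\alpha+w_0\lambda$ all appear in \cite[\S 2.1 and Lemmas 2.5.2, 4.2.1, 4.3.1]{UGA2}. Weight estimates over $B$ go back to \cite{CPSK}. Among later papers, the closest in method are \cite{PSS} and especially \cite{BNP14}, where estimates for the weights of $B_r$-cohomology are applied to the same obstructions in the study of generic cohomology. No result of \cite{UGA1} or \cite{UGA2} is assumed below.

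\subsection{Notation, Organization, and Main Results}

We follow the conventions of \cite{Jan}. Thus $T$ is a split maximal torus, $\Phi$ is the root system, $\Delta = \{\alpha_1,\ldots,\alpha_n\}$ is the set of simple roots, and $\omega_1,\ldots,\omega_n$ are the fundamental weights, numbered as in \cite{Bou}. The highest root is $\wtalpha$ and the highest short root is $\alpha_0$. The Borel subgroup $B=TU$ corresponds to the negative roots. We write $X(T)_+$ for the dominant weights and $X_r(T)$ for those $\lambda \in X(T)_+$ with $(\lambda,\gamma^\vee)<q$ for all $\gamma \in \Delta$. Put $\lambda^* = -w_0\lambda$, where $w_0$ is the longest element of the Weyl group. The induced and Weyl modules are $H^0(\mu) = \ind_B^G \mu$ and $V(\mu) = H^0(\mu^*)^*$, and $M^{(r)}$ is the $r$-th Frobenius twist of $M$.

In Section \ref{section:relating} we prove the following criterion, valid for all primes.

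\begin{theorem} \label{theorem:criterion}
Let $M$ be a finite-dimensional rational $G$-module, and let $m \geq 0$. Assume that
\begin{itemize}
\item[(a)] $(\sigma,\gamma^\vee) > -2q$ for all $\gamma \in \Delta$ and all weights $\sigma$ of $\opH^j(U_r,M)$ with $j<m$; and
\item[(b)] $\opH^m(U_r,M)$ has no weight $(q-1)\mu$ with $0 \neq \mu \in X(T)_+$.
\end{itemize}
Then $\res^m$ is surjective and $\res^{m+1}$ is injective.
\end{theorem}

Its specialization to simple modules contains \cite[Theorems 1.2.1 and 1.2.2]{UGA2}. Those theorems assume semisimplicity in addition, and have $-q$ in place of $-2q$.

\begin{corollary} \label{corollary:simple}
Let $M = L(\lambda)$ with $\lambda \in X_r(T)$, and assume $\opH^1(U_r,M)^{\Tfq} = \opH^1(U_r,M)^T$.
\begin{itemize}
\item[(i)] The map $\res^1$ is bijective and $\res^2$ is injective.
\item[(ii)] Assume further that $\opH^2(U_r,M)^{\Tfq} = \opH^2(U_r,M)^T$, and that $(\sigma,\gamma^\vee) > -2q$ for all $\gamma \in \Delta$ and all weights $\sigma$ of $\opH^1(U_r,M)$. Then $\res^2$ is bijective and $\res^3$ is injective.
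\end{itemize}
\end{corollary}

Section \ref{section:Ur} lists the possible weights of $\opH^1(U_r,M)$ and $\opH^2(U_r,M)$. In Section \ref{section:applications} we combine this list with Theorem \ref{theorem:criterion} to obtain the main result.

\begin{theorem} \label{theorem:main}
Let $p \geq 5$. Let $\lambda \in X(T)_+$ be zero or satisfy $\lambda \leq \omega_j$ for some $j$, and assume that $\lambda$ is not a root. When $q=5$, exclude the following cases:
\begin{itemize}
\item type $A_2$ with $\lambda \in \{\omega_1,\omega_2\}$;
\item type $C_n$, $n \geq 3$, with $\lambda \in \Z\Phi$;
\item types $E_7$, $E_8$, and $F_4$.
\end{itemize}
Then the restriction map $\opH^m(G,L(\lambda)) \rightarrow \opH^m(\Gfq,L(\lambda))$ is bijective for $m \leq 2$ and injective for $m=3$.
\end{theorem}

This covers every case of \cite[Theorem 1.2.3]{UGA2}, which imposes the further condition $p>5$ in types $E_8$ and $G_2$. Remark \ref{remark:E7} removes the exclusion of $E_7$ as well. The paper \cite{UGA2} goes on to evaluate many of the groups $\opH^2(G,L(\lambda))$, and to study the case in which $\lambda$ is a root. We do not revisit those calculations.

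\section{Relating rational and finite group cohomology} \label{section:relating}

\subsection{The obstructions to restriction} \label{subsection:obstructions}

Put $\cG = \ind_{\Gfq}^G k$, and regard $k$ as the submodule of constant functions. We use two facts from \cite[Propositions 2.3 and 2.4]{BNP12}.

The first is Shapiro's lemma, $\opH^\bullet(G,M \otimes \cG) \cong \opH^\bullet(\Gfq,M)$. The isomorphism is restriction followed by evaluation at $1 \in G$, so the inclusion $M \subset M \otimes \cG$ induces the maps $\res^m$. Hence there is an exact sequence
\begin{multline} \label{eq:les}
\opH^m(G,M) \xrightarrow{\res^m} \opH^m(\Gfq,M) \longrightarrow \opH^m(G,M \otimes (\cG/k)) \\
\longrightarrow \opH^{m+1}(G,M) \xrightarrow{\res^{m+1}} \opH^{m+1}(\Gfq,M).
\end{multline}

The second is that $\cG/k$ has an exhaustive ascending filtration whose sections are the modules $H^0(\mu) \otimes H^0(\mu^*)^{(r)}$ with $0 \neq \mu \in X(T)_+$. It is obtained by starting the good filtration of the $G \times G$-module $k[G]$ \cite[II.4.20]{Jan} with the constants and transporting it along the Lang map. Rational cohomology commutes with direct limits. So the middle term of \eqref{eq:les} is zero provided
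\begin{equation} \label{eq:obstruction}
\Ext_G^m(V(\mu)^{(r)},M \otimes H^0(\mu)) = 0 \qquad \text{for all } 0 \neq \mu \in X(T)_+.
\end{equation}

\subsection{Extensions over the Borel subgroup}

Suppose that $\xi \in X(T)$ satisfies $(\xi,\gamma^\vee) \geq -1$ for all $\gamma \in \Delta$. Then $R^i\ind_B^G \xi = 0$ for $i>0$, by Kempf's vanishing theorem \cite[II.4.5]{Jan} if $\xi$ is dominant and by \cite[II.5.4(a)]{Jan} otherwise. Thus for each finite-dimensional $G$-module $V$, generalized Frobenius reciprocity \cite[I.4.5]{Jan} gives
\begin{equation} \label{eq:BtoG}
\Ext_B^i(V,\xi) \cong \Ext_G^i(V,H^0(\xi)) \qquad \text{for all } i \geq 0.
\end{equation}
For $i=0$ this holds with no condition on $\xi$.

\begin{lemma} \label{lemma:Bext}
Let $\mu \in X(T)_+$ and $\xi \in X(T)$.
\begin{itemize}
\item[(i)] If $\xi \neq \mu$, then $\Hom_B(V(\mu),\xi)=0$.
\item[(ii)] If $(\xi,\gamma^\vee) \geq -1$ for all $\gamma \in \Delta$, then $\Ext_B^i(V(\mu),\xi)=0$ for all $i>0$.
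\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{eq:BtoG}. If $\xi$ is not dominant, then $H^0(\xi)=0$. If $\xi$ is dominant, then $\Ext_G^i(V(\mu),H^0(\xi))$ vanishes unless $i=0$ and $\xi=\mu$ \cite[II.4.13]{Jan}.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:criterion} and Corollary \ref{corollary:simple}}

Both results follow from one spectral sequence.

\begin{proof}[Proof of Theorem \ref{theorem:criterion}]
We verify \eqref{eq:obstruction}. Let $0 \neq \mu \in X(T)_+$. By \eqref{eq:BtoG} with $V = V(\mu)^{(r)} \otimes M^*$, the group in question is $\Ext_B^m(V(\mu)^{(r)},M \otimes \mu)$. The Lyndon--Hochschild--Serre (LHS) spectral sequence \cite[I.6.6]{Jan} for $B_r \lhd B$ reads
\[
E_2^{i,j} = \Ext_{B/B_r}^i\big(V(\mu)^{(r)},\opH^j(B_r,M \otimes \mu)\big) \Rightarrow \Ext_B^{i+j}(V(\mu)^{(r)},M \otimes \mu).
\]
The module $\opH^j(B_r,M \otimes \mu) \cong (\opH^j(U_r,M) \otimes \mu)^{T_r}$ is finite-dimensional. Its composition factors over $B/B_r$ are characters
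\[
q\xi = \sigma + \mu, \qquad \text{with $\xi \in X(T)$ and $\sigma$ a weight of $\opH^j(U_r,M)$.}
\]
Now $\Ext_{B/B_r}^i(V(\mu)^{(r)},q\xi) \cong \Ext_B^i(V(\mu),\xi)$, so it is enough to show that this last group is zero for each such $\xi$ whenever $i+j=m$.

If $i>0$, then $j<m$, and (a) gives $q(\xi,\gamma^\vee) \geq (\sigma,\gamma^\vee) > -2q$ for all $\gamma \in \Delta$. So Lemma \ref{lemma:Bext}(ii) applies. If $i=0$, then $j=m$, and (b) gives $\sigma \neq (q-1)\mu$, that is, $\xi \neq \mu$. So Lemma \ref{lemma:Bext}(i) applies.
\end{proof}

For $\lambda \in X_r(T)$, the module $L(\lambda)$ is simple over $G_r$, and its $U_r$-invariants form its lowest weight space \cite[II.3.10, II.3.15]{Jan}:
\begin{equation} \label{eq:invariants}
\opH^0(U_r,L(\lambda)) = L(\lambda)_{-\lambda^*}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{corollary:simple}]
The weight $-\lambda^*$ in \eqref{eq:invariants} is dominant only if it is zero, and $(-\lambda^*,\gamma^\vee) > -q$ for all $\gamma \in \Delta$. Every character $(q-1)\mu$ is trivial on $\Tfq$, so the equality of the $\Tfq$-invariants and the $T$-invariants in $\opH^m(U_r,M)$ implies hypothesis (b). Theorem \ref{theorem:criterion} with $m=0$ and $m=1$ now yields (i). Adding the case $m=2$ yields (ii).
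\end{proof}

\section{Low degree cohomology for the Frobenius kernel \texorpdfstring{$U_r$}{Ur}} \label{section:Ur}

\subsection{Groups of height one}

Let $H = U_r/U_{r-1}$, where $U_0 = 1$. This is an infinitesimal group of height one, so its cohomology is the restricted cohomology of $\fh = \Lie(H)$. As a $T$-module, $\fh \cong \Lie(U)^{(r-1)}$. Hence the weights of $\fh^*$ are the $p^{r-1}\alpha$ with $\alpha \in \Phi^+$, each of multiplicity one.

Let $E$ be a finite-dimensional $H \rtimes T$-module. Restricted and ordinary Lie algebra cohomology are related by Hochschild's exact sequence (\cite[p.~575]{Hoch}; see also \cite[I.9.19--9.20]{Jan}):
\[
0 \rightarrow \opH^1(H,E) \rightarrow \opH^1(\fh,E) \rightarrow (\fh^*)^{(1)} \otimes E^H \rightarrow \opH^2(H,E) \rightarrow \opH^2(\fh,E).
\]
The sequence is natural, and therefore $T$-equivariant. Since $\opH^i(\fh,E)$ is a subquotient of $\Lambda^i(\fh^*) \otimes E$, we have
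\begin{equation} \label{eq:heightone}
\begin{split}
&\text{each weight of $\opH^1(H,E)$ occurs in $\fh^* \otimes E$;} \\
&\text{each weight of $\opH^2(H,E)$ occurs in $\Lambda^2(\fh^*) \otimes E$ or in $(\fh^*)^{(1)} \otimes E^H$.}
\end{split}
\end{equation}

\subsection{Weights in degrees one and two}

Put $\Psi_r = \{p^i\alpha : 0 \leq i < r,\ \alpha \in \Phi^+\}$.

\begin{lemma} \label{lemma:weights}
Let $M$ be a finite-dimensional rational $B$-module. Every weight of $\opH^1(U_r,M)$ has the first of the following forms, and every weight of $\opH^2(U_r,M)$ has one of the three:
\begin{itemize}
\item[(1)] $\nu + \psi$, with $\nu$ a weight of $M$ and $\psi \in \Psi_r$;
\item[(2)] $\nu + \psi + \psi'$, with $\nu$ a weight of $M$ and $\psi,\psi'$ distinct elements of $\Psi_r$;
\item[(3)] $\nu + p^r\alpha$, with $\nu$ a weight of $M^{U_r}$ and $\alpha \in \Phi^+$.
\end{itemize}
\end{lemma}

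\begin{proof}
We use induction on $r$, starting from the vacuous case $r=0$. By the LHS spectral sequence for $U_{r-1} \lhd U_r$, each weight of $\opH^m(U_r,M)$ occurs in some
\[
E_2^{i,j} = \opH^i(H,\opH^j(U_{r-1},M)), \qquad i+j=m.
\]
By induction, the weights of $E_2^{0,1}$ have form (1). Those of $E_2^{0,2}$ have form (1) or (2), because form (3) for $r-1$ is an instance of form (1) for $r$. For the other terms we use \eqref{eq:heightone}. The weights of $E_2^{1,0}$ have form (1). Those of $E_2^{1,1}$ are, by induction, $\nu + \psi + p^{r-1}\alpha$ with $\psi \in \Psi_{r-1}$, and so have form (2). Those of $E_2^{2,0}$ have form (2) or (3), because $(M^{U_{r-1}})^H = M^{U_r}$.
\end{proof}

\section{Applications} \label{section:applications}

\subsection{Two constants attached to the root system}

For $\sigma \in X(T)$, let $[\sigma]_i \in \mathbb{Q}$ be the coefficient of $\alpha_i$ in $\sigma$. All the numbers $[\omega_j]_i$ are positive. Define
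\[
a = \max_i \frac{[\wtalpha]_i}{[\omega_i]_i}, \qquad b = \max_{i,j} \frac{[\omega_j]_i}{[\omega_i]_i}.
\]
Table \ref{table:constants} records the coefficients, taken from \cite[Plates I--IX]{Bou}, and the resulting values of $a$ and $b$. Type $B_2$ appears there as $C_2$. One reads off that in every type
\begin{equation} \label{eq:ab}
a \leq 2, \qquad b \leq 3, \qquad 2a+b \leq 5,
\end{equation}
and that
\begin{equation} \label{eq:smalltypes}
2a+b < 4 \quad \text{outside the types $A_1$, $A_2$, $B_3$, $C_n$, $E_7$, $E_8$, $F_4$, $G_2$.}
\end{equation}

\begin{table}[htbp]
\footnotesize
\renewcommand{\arraystretch}{1.45}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llllcc}
\hline
Type & $[\wtalpha]_i$ & $[\omega_i]_i$ & $\max_j\,[\omega_j]_i$ & $a$ & $b$ \\
\hline
$A_n$ & $1$ & $i(n+1-i)/(n+1)$ & $i(n+1-i)/(n+1)$ & $1+\frac1n$ & $1$ \\
$B_n$, $n \geq 3$ & $1,2,\ldots,2$ & $1,\ldots,n-1,\frac n2$ & $1,\ldots,n-1,n-1$ & $\max(1,\frac4n)$ & $2-\frac2n$ \\
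$C_n$, $n \geq 2$ & $2,\ldots,2,1$ & $1,\ldots,n-1,\frac n2$ & $1,\ldots,n-1,\frac n2$ & $2$ & $1$ \\
$D_n$, $n \geq 4$ & $1,2,\ldots,2,1,1$ & $1,\ldots,n-2,\frac n4,\frac n4$ & $1,\ldots,n-2,\frac{n-2}2,\frac{n-2}2$ & $1$ & $2-\frac4n$ \\
$E_6$ & $1,2,2,3,2,1$ & $\frac43,2,\frac{10}3,6,\frac{10}3,\frac43$ & $2,3,4,6,4,2$ & $1$ & $\frac32$ \\
$E_7$ & $2,2,3,4,3,2,1$ & $2,\frac72,6,12,\frac{15}2,4,\frac32$ & $4,6,8,12,9,6,3$ & $1$ & $2$ \\
$E_8$ & $2,3,4,6,5,4,3,2$ & $4,8,14,30,20,12,6,2$ & $10,15,20,30,24,18,12,6$ & $1$ & $3$ \\
$F_4$ & $2,3,4,2$ & $2,6,6,2$ & $3,6,8,4$ & $1$ & $2$ \\
$G_2$ & $3,2$ & $2,2$ & $3,2$ & $\frac32$ & $\frac32$ \\
\hline
\end{tabular}
\vspace{1pc}
\caption{Coefficients of $\alpha_i$ for $i=1,\ldots,n$, and the constants $a$ and $b$.} \label{table:constants}
\end{table}

\subsection{Proof of Theorem \ref{theorem:main}}

We first deal with form (3) of Lemma \ref{lemma:weights}. The argument applies to all restricted weights, and shows why roots have to be set aside.

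\begin{lemma} \label{lemma:root}
Let $q \geq 5$ and $\lambda \in X_r(T)$. If $q\alpha - \lambda^* = (q-1)\mu$ with $\alpha \in \Phi$ and $\mu \in X(T)_+$, then $\lambda$ is a root.
\end{lemma}

\begin{proof}
Put $\eta = \alpha - \mu$, so that $\lambda^* = \alpha + (q-1)\eta = \mu + q\eta$. For $\gamma \in \Delta$, the first expression gives
\[
(q-1)(\eta,\gamma^\vee) \geq -(\alpha,\gamma^\vee) \geq -3 > -(q-1).
\]
Hence $\eta$ is dominant. Since $\lambda^* \in X_r(T)$, the second expression forces $\eta=0$. Thus $\lambda^* = \alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The map $\res^0$ is always injective, so it suffices to verify the hypotheses of Theorem \ref{theorem:criterion} for $M = L(\lambda)$ and $m=0,1,2$. If $\lambda=0$, choose $j$ arbitrarily. In all cases we then have $[\lambda]_i \leq [\omega_j]_i$ for every $i$.

\smallskip
{\bf Hypothesis (a).} Let $\nu$ be a weight of $L(\lambda)$ and let $\gamma \in \Phi$. Conjugating $\nu$ into the dominant chamber shows that
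\[
|(\nu,\gamma^\vee)| \leq (\lambda,\alpha_0^\vee) \leq (\omega_j,\alpha_0^\vee).
\]
The last number is a coefficient of the highest coroot. It is therefore at most $6$ in type $E_8$, where $q \geq 7$, and at most $4$ in the other types. In particular $\lambda \in X_r(T)$. By Lemma \ref{lemma:weights}, any weight $\sigma$ of $\opH^0(U_r,L(\lambda))$ or $\opH^1(U_r,L(\lambda))$ satisfies
\[
(\sigma,\gamma^\vee) \geq -6-3p^{r-1} \geq -9p^{r-1} > -2q.
\]

{\bf Hypothesis (b).} For $m=0$ this follows from \eqref{eq:invariants}. Suppose, for a contradiction, that $(q-1)\mu$ is a weight of $\opH^1(U_r,L(\lambda))$ or $\opH^2(U_r,L(\lambda))$, with $0 \neq \mu \in X(T)_+$. By \eqref{eq:invariants} and Lemma \ref{lemma:root}, it does not have form (3) of Lemma \ref{lemma:weights}. Thus
\begin{equation} \label{eq:weightequation}
(q-1)\mu = \nu + \tau,
\end{equation}
where $\nu \leq \lambda$ is a weight of $L(\lambda)$ and $\tau$ is a sum of at most two distinct elements of $\Psi_r$. Choose $i$ such that $\mu - \omega_i$ is dominant. Comparing the coefficients of $\alpha_i$ in \eqref{eq:weightequation} gives
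\begin{equation} \label{eq:coefficient}
(q-1)[\omega_i]_i \leq [\nu]_i + [\tau]_i \leq [\omega_j]_i + 2p^{r-1}[\wtalpha]_i,
\end{equation}
and therefore
\[
q-1 \leq 2ap^{r-1}+b.
\]
By \eqref{eq:ab} this implies $(p-4)p^{r-1} \leq 4$, so $r=1$. Then $q-1 \leq 2a+b \leq 5$, so $q=5$ and $2a+b \geq 4$. By \eqref{eq:smalltypes} and the exclusions in the theorem, $\Phi$ has type $A_1$, $A_2$, $B_3$, $C_n$, or $G_2$.

\smallskip
{\bf The remaining cases with $q=5$.} A root $\alpha \neq \wtalpha$ satisfies $(\alpha,\wtalpha^\vee) \leq 1$. Hence $(\tau,\wtalpha^\vee) \leq 3$, whereas $(4\mu,\wtalpha^\vee) \geq 4$. So $\nu \neq 0$, and consequently $0 \neq \lambda \leq \omega_j$. In type $A_2$ this means $\lambda \in \{\omega_1,\omega_2\}$, which was excluded.

In the other types $\Z\Phi$ has index at most $2$ in $X(T)$. Thus $\nu = 4\mu - \tau$ lies in $\Z\Phi$, and so do $\lambda$ and $\omega_j$. For $C_n$ with $n \geq 3$ this was excluded. In types $A_1$, $B_3$, $C_2$, and $G_2$, any fundamental weight lying in $\Z\Phi$ is a root. Hence $\lambda \leq \wtalpha$. But the only nonzero dominant weights with this property are the roots $\alpha_0$ and $\wtalpha$, and $\lambda$ is not a root. This contradiction proves (b).
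\end{proof}

\begin{remark} \label{remark:E7}
The theorem also holds in type $E_7$ when $q=5$. The proof applies unchanged as far as \eqref{eq:coefficient}. Since $2a+b=4$, equality must hold throughout \eqref{eq:coefficient}, and $[\wtalpha]_i/[\omega_i]_i$ must equal $a$. By Table \ref{table:constants}, this gives $i=1$ and $[\tau]_1=4$. But $\wtalpha = \omega_1$ in this type, so $[\tau]_1 = (\tau,\wtalpha^\vee) \leq 3$, a contradiction.

On the other hand, the exclusion in type $A_2$ is necessary. There $L(\omega_1) = H^0(\omega_1)$ has no rational cohomology, while $\opH^2(SL_3(\mathbb{F}_5),L(\omega_1)) \neq 0$ by a calculation of Bell \cite{Bell}.
\end{remark}

\begin{thebibliography}{BNP14}

\bibitem[And]{And}
H.~H. Andersen, \emph{Extensions of modules for algebraic groups}, Amer. J. Math. \textbf{106} (1984), 489--504.

\bibitem[Bel]{Bell}
G.~W. Bell, \emph{On the cohomology of the finite special linear groups, I, II}, J. Algebra \textbf{54} (1978), 216--238, 239--259.

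\bibitem[BNP07]{BNP07}
C.~P. Bendel, D.~K. Nakano, and C.~Pillen, \emph{Second cohomology groups for Frobenius kernels and related structures}, Adv. Math. \textbf{209} (2007), 162--197.

\bibitem[BNP12]{BNP12}
C.~P. Bendel, D.~K. Nakano, and C.~Pillen, \emph{On the vanishing ranges for the cohomology of finite groups of Lie type}, Int. Math. Res. Not. IMRN (2012), no.~12, 2817--2866. Numbering as in arXiv:0906.0026.

\bibitem[BNP14]{BNP14}
C.~P. Bendel, D.~K. Nakano, and C.~Pillen, \emph{Extensions for finite Chevalley groups III: Rational and generic cohomology}, Adv. Math. \textbf{262} (2014), 484--519; arXiv:1306.3385.

\bibitem[Bou]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer-Verlag, Berlin, 2002.

\bibitem[CPSK]{CPSK}
E.~Cline, B.~Parshall, L.~Scott, and W.~van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. \textbf{39} (1977), 143--163.

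\bibitem[Hoc]{Hoch}
G.~Hochschild, \emph{Cohomology of restricted Lie algebras}, Amer. J. Math. \textbf{76} (1954), 555--580.

\bibitem[Jan]{Jan}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., Mathematical Surveys and Monographs, vol.~107, American Mathematical Society, Providence, RI, 2003.

\bibitem[PSS]{PSS}
B.~J. Parshall, L.~L. Scott, and D.~I. Stewart, \emph{Shifted generic cohomology}, Compos. Math. \textbf{149} (2013), 1765--1788; arXiv:1205.1207.

\bibitem[UGA1]{UGA1}
University of Georgia VIGRE Algebra Group, \emph{First cohomology for finite groups of Lie type: simple modules with small dominant weights}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1025--1050; arXiv:1010.1203.

\bibitem[UGA2]{UGA2}
University of Georgia VIGRE Algebra Group, \emph{Second cohomology for finite groups of Lie type}, J. Algebra \textbf{360} (2012), 21--52. Numbering as in arXiv:1110.0228.

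\end{thebibliography}

\end{document}
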